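\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathptmx}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{essinf}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Strong comparison principle for the fractional $p$-Laplacian\\
via a single test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jarohs' strong comparison principle for
\[
\left\{\begin{aligned}
(-\Delta)^s_pv+q(x)|v|^{p-2}v&\geq g&&\text{ in $D$,}\\
(-\Delta)^s_pw+q(x)|w|^{p-2}w&\leq g&&\text{ in $D$,}\\
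v&\geq w&&\text{ in $\R^N$,}
\end{aligned}\right.
\]
under the original assumptions on $s$, $p$, $v$ and $w$. We test both
inequalities with $(w+af-v)^+$, where $f$ is a Lipschitz cutoff function and
$a>0$ is small, and read off from a pointwise estimate that this function
vanishes. The proof uses no weak comparison principle, superposition formula,
principal value or iteration.
\end{abstract}

\section{Introduction}

Let $s\in(0,1)$, $p>1$, and let $D\subset\R^N$ be open. This note concerns a
supersolution $v$ and a subsolution $w\leq v$ of
\begin{equation}\label{eq}
(-\Delta)^s_p h+q(x)J(h)=g\qquad\text{ in $D$,}
\end{equation}
where $J(t):=|t|^{p-2}t$ with $J(0)=0$, $q\in L^\infty(D)$, and
$g\in L^{p'}(D)$ with $p'=\frac{p}{p-1}$. We work in the weak setting of
\cite{J18}. Put
\[
\tilde W^{s,p}(D):=\Big\{h\in L^p_{loc}(\R^N)\;:\;
\int_D\int_{\R^N}\frac{|h(x)-h(y)|^p}{|x-y|^{N+sp}}\,dy\,dx<\infty\Big\},
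\]
and let $\cW^{s,p}_0(D)$ consist of the functions in $W^{s,p}(\R^N)$ that
vanish outside $D$. By a \emph{test function} we mean a nonnegative
$\phi\in\cW^{s,p}_0(D)$ with compact support in $\R^N$. A function
$h\in\tilde W^{s,p}(D)$ is a \emph{supersolution} of \eqref{eq} if
\begin{equation}\label{weak}
\int_{\R^N}\int_{\R^N}\frac{J(h(x)-h(y))\,(\phi(x)-\phi(y))}{|x-y|^{N+sp}}\,dx\,dy
+\int_D qJ(h)\phi\,dx\geq\int_D g\phi\,dx
\end{equation}
for every test function $\phi$. It is a \emph{subsolution} if the reverse
inequality holds for every test function.

For $p=2$, strict ordering of $v$ and $w$ follows from the strong maximum
principle applied to $v-w$. For $p\neq2$ this reduction is not available, and
the question was answered by Jarohs \cite[Theorem 1.1]{J18} as follows. His
statement also assumes $q\geq0$, which we will not need.

\begin{thm}[Strong comparison principle]\label{scp}
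Let $s\in(0,1)$, $p>1$, $D\subset\R^N$ open, $q\in L^\infty(D)$ and
$g\in L^{p'}(D)$. Let $v\in\tilde W^{s,p}(D)$ be a supersolution and
$w\in\tilde W^{s,p}(D)$ a subsolution of \eqref{eq}, with $v\geq w$ a.e.\ in
$\R^N$. Suppose that
\begin{enumerate}
\item $\frac1{1-s}<p\leq2$ and one of $v,w$ belongs to $L^\infty(\R^N)$, or
\item $p\geq2$ and one of $v,w$ belongs to
$C^\alpha_{loc}(D)\cap L^\infty(\R^N)$ for some $\alpha\in(0,1]$ with
$\alpha(p-2)>sp-1$.
\end{enumerate}
Then either $v=w$ a.e.\ in $\R^N$, or
\[
\essinf_K\,(v-w)>0\qquad\text{ for all $K\subset\subset D$.}
\]
\end{thm}

The proof in \cite{J18} builds a barrier $v-af-\delta1_M$, where $f$ is a $C^2$
cutoff function and $M$ is a set on which $v-w\geq\delta$; for linear
operators, barriers of this kind appear in \cite{JW16}. The term $\delta1_M$ is
handled by the superposition formula of Iannizzotto, Mosconi and Squassina
\cite[Lemma 2.8]{IMS16}. The term $af$ is handled, for $p\geq2$, by a principal
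value estimate with second differences. A weak comparison principle is then
proved and applied to the barrier. Since $M$ has to stay away from the support
of $f$, the argument is run twice.

Several strong comparison principles have appeared since. Ye and Zhang
\cite{YZ26} adapt the barrier method to reflections when $p<2$. Iannizzotto,
Mosconi and Papageorgiou \cite{IMP23} combine superposition with a
multiplicative perturbation, for positive continuous functions and a
subsolution vanishing outside $D$. Colasuonno, Ferrari, Gervasio and Quarteroni
\cite{CFGQ23} treat continuous functions under an additional integrability
condition. Biswas, Roy and Sen \cite{BRS26} treat $p>2$ when both functions are
sufficiently regular. For $q=g=0$ and all $s$ and $p$, Li and Wang \cite{LW26}
obtain strict ordering almost everywhere, and everywhere in $D$ if $v$ and $w$
are continuous there. Their test functions are products of a cutoff function
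with $(1-(v-w)/\epsilon)^+$ or with a negative power of $v-w+\epsilon$. Several
of these results reach parameters outside Theorem \ref{scp}. They do not
contain it, since it gives a locally uniform lower bound without requiring both
functions to be continuous.

Our purpose is to prove Theorem \ref{scp} directly from \eqref{weak}. We keep
Jarohs' idea of playing a small cutoff function against a set $M$ on which
$v-w$ is large. We also use the familiar device of testing with a positive
part, as in the weak comparison principle of Lindgren and Lindqvist
\cite[Lemma 9]{LL14}. The simplification comes from applying it to $v$ and $w$
themselves, so that the operator is never evaluated on a barrier. With $u=v-w$
and $\phi=(af-u)^+$ one has
\[
\phi(x)>\phi(y)\quad\Longrightarrow\quad u(x)-u(y)<a\,(f(x)-f(y)).
\]
This one-sided Lipschitz bound holds however rough $u$ is, and it is all that
the weak formulation requires. It treats both cases of the theorem at once, and
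it allows $M$ to lie anywhere.

Section \ref{prelim} fixes the notation and records two elementary facts.
Theorem \ref{scp} is proved in Section \ref{comparison}. No result from the
papers cited above is used.

\section{Preliminaries and notation}\label{prelim}

We write $t^+=\max\{t,0\}$, $D^c=\R^N\setminus D$, and $|M|$ for the Lebesgue
measure of $M$. By $K\subset\subset D$ we mean that $\overline K$ is a compact
subset of $D$. For $h:\R^N\to\R$ and $x,y\in\R^N$ we abbreviate
\[
h_{xy}:=h(x)-h(y),\qquad \rho=\rho(x,y):=\min\{1,|x-y|\},\qquad
d\mu:=\frac{dx\,dy}{|x-y|^{N+sp}}.
\]
Note that
\begin{equation}\label{Lambda}
\Lambda_\beta:=\int_{\R^N}\frac{\rho(x,y)^\beta}{|x-y|^{N+sp}}\,dy
\quad\text{ is independent of $x$, and is finite for $\beta>sp$.}
\end{equation}

\subsection{An elementary inequality}

The function $J$ is odd, continuous and strictly increasing. For $t\in\R$ and
$b\geq0$,
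\begin{equation}\label{J}
J(t+b)-J(t)=(p-1)\int_t^{t+b}|\tau|^{p-2}\,d\tau\leq
\begin{cases}
2\,b^{p-1}&\text{ if $p\leq2$,}\\
(p-1)(|t|+b)^{p-2}\,b&\text{ if $p\geq2$.}
\end{cases}
\end{equation}
Indeed, for $p\leq 2$ the integral is largest when the interval is centered at
$0$, and for $p\geq2$ we use $|\tau|\leq|t|+b$.

\subsection{Test functions}

By Minkowski's inequality, $\tilde W^{s,p}(D)$ is a vector space. The double
integral in \eqref{weak} converges absolutely by H\"older's inequality, because
$\phi_{xy}$ vanishes outside $(D\times\R^N)\cup(\R^N\times D)$ and
$J(h_{xy})\in L^{p'}(\mu)$ on that set.

\begin{lemma}\label{test}
Let $u\in\tilde W^{s,p}(D)$ be nonnegative, and let $f\geq0$ have compact
support $S\subset D$ and satisfy $|f_{xy}|\leq\rho$. Then $\phi=(f-u)^+$ is a
test function.
\end{lemma}

\begin{proof}
Since $0\leq\phi\leq f$, the function $\phi$ is bounded and vanishes outside
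$S$. Moreover $|\phi_{xy}|\leq\rho+|u_{xy}|$, so by \eqref{Lambda} with
$\beta=p$,
\[
\iint_{\R^N\times\R^N}|\phi_{xy}|^p\,d\mu
\leq2\iint_{S\times\R^N}(\rho+|u_{xy}|)^p\,d\mu<\infty.\qedhere
\]
\end{proof}

\section{The comparison principle}\label{comparison}

The restrictions on $s$, $p$ and $\alpha$ enter only through the next lemma.
Its first case is the computation behind \cite[Lemma 3.5]{J18}. In the second
case we observe that the integral converges absolutely as well, so no
cancellation is needed.

\begin{lemma}\label{error}
Let $w:\R^N\to\R$ be measurable with $|w|\leq m$. Suppose that
$\frac1{1-s}<p\leq2$, or that $p\geq2$ and $w\in C^\alpha_{loc}(D)$ for some
$\alpha\in(0,1]$ with $\alpha(p-2)>sp-1$. Then for every compact $S\subset D$,
\[
\epsilon(a):=\sup_{x\in S}\int_{\R^N}
\frac{J(w_{xy}+a\rho)-J(w_{xy})}{|x-y|^{N+sp}}\,dy\longrightarrow0
\qquad\text{ as $a\to0^+$.}
\]
\end{lemma}

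\begin{proof}
In the first case $p-1>sp$, and \eqref{J} gives
$\epsilon(a)\leq2a^{p-1}\Lambda_{p-1}$.

In the second case there is $L$ such that $|w_{xy}|\leq L\rho^\alpha$ for all
$x\in S$ and $y\in\R^N$. This follows from the local H\"older continuity of $w$
when $|x-y|\leq\frac12\min\{1,\dist(S,D^c)\}$, and from $|w|\leq m$ otherwise.
For $a\leq1$ we have $a\rho\leq\rho^\alpha$, so \eqref{J} gives
$\epsilon(a)\leq(p-1)(L+1)^{p-2}a\,\Lambda_{1+\alpha(p-2)}$. Here
$1+\alpha(p-2)>sp$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scp}]
Replacing $(v,w,g)$ by $(-w,-v,-g)$ if necessary, we may assume that $w$ is the
function singled out in 1.\ or 2. After changes on a null set, $|w|\leq m$ and
$u:=v-w\geq0$ everywhere. Suppose that $u$ does not vanish a.e. Then there are
$\delta\in(0,1]$ and a bounded measurable set $M\subset\R^N$ with $|M|>0$ and
$u\geq2\delta$ on $M$.

Given a nonempty $K\subset\subset D$, fix $0<r<\min\{1,\dist(K,D^c)\}$ and put
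$f:=(r-\dist(\cdot,K))^+$. Then $0\leq f\leq1$, $|f_{xy}|\leq\rho$, and the
support $S$ of $f$ is a compact subset of $D$. For $a\in(0,\delta]$ let
\[
\phi:=(af-u)^+ .
\]
It suffices to show that $\phi=0$ a.e.\ for some such $a$, since then
$u\geq ar$ a.e.\ in $K$.

By Lemma \ref{test}, applied with $af$, we may test with $\phi$. Subtract the
inequality for $w$ from the one for $v$, and write $F:=J(v_{xy})-J(w_{xy})$.
The product $F\phi_{xy}$ is symmetric in $(x,y)$, so
\begin{equation}\label{diff}
0\leq2\iint_E F\phi_{xy}\,d\mu+\int_Dq\,\big(J(v)-J(w)\big)\phi\,dx,
\qquad E:=\{(x,y):\phi(x)>\phi(y)\}.
\end{equation}
We bound the integrands using the monotonicity of $J$ and the fact that
$\phi(x)>0$ implies $x\in S$ and $u(x)<a$.

\begin{enumerate}
\item[(i)] Let $(x,y)\in E$. Then $\phi(x)=af(x)-u(x)$ and
$\phi(y)\geq af(y)-u(y)$. Hence $u_{xy}<af_{xy}$, and so
$v_{xy}\leq w_{xy}+a\rho$. As $0<\phi_{xy}\leq\phi(x)$, we get
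\[
F\phi_{xy}\leq\big(J(w_{xy}+a\rho)-J(w_{xy})\big)\,\phi(x).
\]
\item[(ii)] Let $(x,y)\in E_0:=\{\phi>0\}\times M$. Then
$u(x)<a\leq\delta$ and $u(y)\geq2\delta$. Hence $\phi(y)=0$, which shows
$E_0\subset E$, and $v_{xy}\leq w_{xy}-\delta$. Thus
\[
F\phi_{xy}\leq-c\,\phi(x),\qquad
c:=\min_{|t|\leq2m}\big(J(t)-J(t-\delta)\big)>0.
\]
\item[(iii)] Where $\phi>0$ we have $w\leq v\leq w+a$, and therefore
\[
0\leq J(v)-J(w)\leq\eta(a):=\max_{|t|\leq m}\big(J(t+a)-J(t)\big).
\]
\end{enumerate}
In \eqref{diff} we use (i) on $E\setminus E_0$, (ii) on $E_0$, and (iii) in the
last term. The bound in (i) is nonnegative, so it may be integrated over all
$y\in\R^N$. With $R:=\diam(S\cup M)$ and $\epsilon(a)$ as in Lemma \ref{error},
we obtain
\[
0\leq\Big(2\epsilon(a)+\|q\|_{L^\infty(D)}\,\eta(a)-\frac{2c\,|M|}{R^{N+sp}}\Big)
\int_S\phi\,dx .
\]
As $a\to0^+$, we have $\epsilon(a)\to0$ by Lemma \ref{error} and $\eta(a)\to0$
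by the uniform continuity of $J$ on bounded intervals, while $c$, $M$ and $R$
do not depend on $a$. The bracket is therefore negative for small $a$, and then
$\phi=0$ a.e.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Only the difference of the two weak inequalities was used. The proof
therefore also gives the variant noted in \cite[Remark 3.7]{J18}, in which
$(-\Delta)^s_pv-(-\Delta)^s_pw\geq-q\,J(v-w)$ weakly in $D$. In (iii) one takes
$\eta(a)=a^{p-1}$.
\item Up to constants, nothing changes if $|x-y|^{-N-sp}$ is replaced by a
symmetric measurable kernel lying between two positive multiples of it.
\end{enumerate}
\end{remark}

\end{document}
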